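\documentclass[reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Reflectional asymmetry in high dimensions]{Reflectional Asymmetry in High Dimensions:\\ Sharp Bounds on the Overlap of a Convex Body with Its Mirror Images}
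\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{asymmetry, chirality, convex body, mutual information, reflection}
\subjclass{52A40, 52A23, 52A38}

\begin{document}
\parindent 0pt

\begin{abstract}
We show that every convex body in $\R^n$ has a convex subset of relative volume at least $(ck/n)^{k/2}$ that is symmetric about an affine subspace of codimension $k$.
An explicit parallelotope shows that this is optimal for all $k$ and $n$, up to the absolute constant $c$.
This gives the sharp form of a bound of Chakerian and Stein from 1965.
For hyperplanes, the optimal proportion lies between $1/\sqrt{2\pi en}$ and $4/\sqrt n$, which settles a problem of Goenka, Moore, Sun, and White.
We also prove that the supremum of the chirality coefficient over all convex bodies in $\R^n$ is $1-\Theta(n^{-1/2})$.
\end{abstract}

\maketitle

\section{Introduction}

Grünbaum's survey \cite{Grunbaum} studies how far a convex body can be from having a center of symmetry, and it raises the same question for reflections across affine subspaces of positive dimension.
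Most later work on the second question concerns the plane, see \cite{BudaMislow,GMSW} and the references therein.
Part of it is motivated by chemistry, where one wants to measure how much a shape differs from its mirror image \cite{BHM,Gilat,GilatGordon}.
Recently, Caragea, von Dichter, Gottwald, Grundbacher, Jahn, and Runge \cite{CDGGJR} took up the question in all dimensions.
Their Minkowski chirality $\alpha_j(K)$ is the least factor by which a reflection of $K$ across a $j$-dimensional subspace has to be dilated in order to cover a translate of $K$.

We treat the classical version of the question, in which a body and its mirror image are compared by volume.
The \emph{overlap} of a convex body $K\subset\R^n$ under a volume-preserving affine map $F$ is
\[
\omega(K,F):=\frac{\vol(K\cap F(K))}{\vol(K)}.
\]
Let $\Phi_U$ be the reflection across an affine subspace $U$.
Following Chakerian and Stein \cite{CS}, we put
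\[
\sigma_j(K):=\max_{\dim(U)=j}\omega(K,\Phi_U)
\qquad\text{and}\qquad
\sigma(n,j):=\inf_{K\subset\R^n}\sigma_j(K).
\]
Thus $\sigma_j(K)$ is the relative volume of a largest convex subset of $K$ that is symmetric about a $j$-dimensional affine subspace.
From \cite[Proposition~3.4]{CDGGJR} one gets $\sigma_j(K)\geq\alpha_j(K)^{-n}$, but containment loses too much in high dimensions to determine $\sigma(n,j)$.

Chakerian and Stein proved in 1965 that
\begin{equation}\label{eq:CS}
\sigma(n,n-k)\geq\frac{\max\{k!,(n-k)!\}}{2^k\,n!}.
\end{equation}
For $k\leq n/2$, the $k$th root of the right-hand side has order $1/n$.
Our main result shows that the true order is $\sqrt{k/n}$, in every dimension and codimension.

\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ such that for all $n\geq2$ and $k\in\{1,\ldots,n\}$,
\[
\left(\frac{ck}{n}\right)^{k/2}\leq\sigma(n,n-k)\leq\min\left\{\left(\frac{Ck}{n}\right)^{k/2},\,e^{-ck}\right\}.
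\]
Moreover, there is a parallelotope $K\subset\R^n$ with $\sigma_{n-k}(K)\leq(Ck/n)^{k/2}$ for all $k$ simultaneously.
\end{theorem}

In particular, $\log(1/\sigma(n,n-k))$ is always comparable to $k\log(2n/k)$.
For $k=\lfloor n/2\rfloor$, for example, the decay is exponential in $n$, whereas \eqref{eq:CS} only gives $n^{-n/2+o(n)}$.
The theorem contains nothing new for point reflections, i.e., for $k=n$.
There, exponential bounds are due to Stein \cite{Stein} and to Fáry and Rédei \cite{FR}, and Stein's bound $2^{-n}$ has been improved in \cite{HSTV,CHMT}.

Much less was known at the opposite end $k=1$, which is mirror symmetry in the usual sense.
Goenka, Moore, Sun, and White \cite{GMSW} obtained the upper bound in
\[
\frac1{2n}\leq\sigma(n,n-1)\leq\frac{1+\sqrt2}{3}.
\]
They record the lower bound, which is \eqref{eq:CS}, as the best one available, and they ask whether $\sigma(n,n-1)$ stays bounded away from zero.
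By Theorem~\ref{thm:main}, it does not.
In this case we can also give explicit constants.

\begin{theorem}\label{thm:hyperplane}
For every $n\geq2$, we have
\[
\frac1{\sqrt{2\pi en}}\leq\sigma(n,n-1)\leq\frac4{\sqrt n}.
\]
\end{theorem}

A body without a mirror hyperplane may still be congruent to its mirror image.
Gilat's \emph{chirality coefficient} \cite{Gilat} therefore allows the mirror image to be moved freely:
\[
\chi(K):=1-\max\{\omega(K,F):F\text{ is an orientation-reversing isometry}\}.
\]
Upper bounds on $\chi(K)$ for convex bodies were studied by Gilat and Gordon \cite{GilatGordon}.
Our last theorem shows that convex bodies can be almost completely chiral, and it identifies the rate.

\begin{theorem}\label{thm:chirality}
There is an absolute constant $C$ such that for every $n\geq2$,
\[
1-\frac C{\sqrt n}\leq\sup_{K\subset\R^n}\chi(K)\leq1-\frac1{\sqrt{2\pi en}}.
\]
More precisely, there is a polytope $K\subset\R^n$ with at most $2n+1$ facets such that $\omega(K,F)\leq C/\sqrt n$ whenever $F$ is an orientation-reversing isometry or a reflection across a proper affine subspace.
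\end{theorem}

The lower bounds on the overlap start from averaging over parallel subspaces, as in \cite{Stein,CS}.
We evaluate the average by entropy, a tool that was used for point reflections in \cite{HSTV}.
This reduces the problem to finding an orthogonal decomposition of $\R^n$ for which the two components of a random point of $K$ have small mutual information.
For general $k$, we find one with the help of the slicing theorem of Klartag and Lehec \cite{KL}.
Theorems~\ref{thm:hyperplane} and~\ref{thm:chirality} do not depend on that theorem.

Our examples are extremely flat.
In the plane, flat triangles and quadrilaterals have served the same purpose in \cite{BudaMislow,CDGGJR,GMSW}.
We flatten a cube at $n$ different rates along a cosine basis.
In the limit, isometries turn into triangular matrices, and we prove that the cube has small overlap with its images under these.

The rest of the paper has the following structure.
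Section~\ref{sec:prelim} fixes notation and lists the results we quote.
Section~\ref{sec:basic} contains the flattening construction and the link between overlap and mutual information.
The lower bounds on the overlap follow in Section~\ref{sec:lower}.
We complete the proofs of Theorems~\ref{thm:main} and~\ref{thm:hyperplane} in Section~\ref{sec:parallelotopes}, and that of Theorem~\ref{thm:chirality} in Section~\ref{sec:halved}.
Section~\ref{sec:open} lists some open problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{General notation}

Throughout, $n\geq2$, and $\CK^n$ is the set of convex bodies in $\R^n$, i.e., of compact convex sets with interior points.
We write $\norm{\cdot}$ for the Euclidean norm and the associated operator norm, $B_2^n$ for the Euclidean unit ball, and $Q:=[-1,1]^n$.
The orthogonal projection onto a linear subspace $H$ is $P_H$.
Inequalities between symmetric matrices refer to the semidefinite order.
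For $x\in\R^n$ and $S\subset\{1,\ldots,n\}$, we put $x_S:=(x_i)_{i\in S}$.
The letters $c,C$ denote positive absolute constants that may change from line to line, while numbered constants stay fixed.

For $F(x)=Tx+b$, we also write $\omega(K,T,b)$ instead of $\omega(K,F)$.
For a nonempty closed set $\CG$ of orthogonal matrices, let
\[
\omega_{\CG}(K):=\sup\{\omega(K,O,b):O\in\CG,\ b\in\R^n\}.
\]
The linear reflections across subspaces of codimension $k$ form the closed set $\CR_k$ of symmetric orthogonal matrices with trace $n-2k$.
Clearly, $\sigma_{n-k}(K)\leq\omega_{\CR_k}(K)$.

\subsection{Log-concavity and densities of marginals}

A random vector is \emph{log-concave} if its law $\mu$ satisfies $\mu((1-\lambda)A+\lambda B)\geq\mu(A)^{1-\lambda}\mu(B)^\lambda$ for all compact sets $A,B$ and $\lambda\in(0,1)$.
Equivalently, it has a log-concave density on the affine hull of its support.
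Uniform distributions on convex bodies are log-concave, and the property is preserved by affine maps and by independent sums.
Log-concave densities decay exponentially.
A random vector is \emph{isotropic} if it has mean $0$ and covariance matrix $\Id$.
We refer to \cite{BGVV} for background.

\begin{proposition}\label{prop:quoted}
The following statements hold.
\begin{enumerate}[label={(\roman*)},leftmargin=*]
\item\label{q:slicing} There is an absolute constant $L$ such that the density of a full-dimensional log-concave random vector $X$ in $\R^m$ is at most $L^m\det(\Cov X)^{-1/2}$.
\item\label{q:line} The density of a nonconstant log-concave random variable $\xi$ is at most $(\Var\xi)^{-1/2}$.
\item\label{q:inball} If the uniform distribution on $K\in\CK^n$ is isotropic, then $B_2^n\subset K$.
\item\label{q:cube} If $Z$ is uniform on $Q$ and $a\neq0$, then the density of $a^\top Z$ is at most $1/(\sqrt2\norm a)$.
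\item\label{q:RV} If $Z$ has independent coordinates with densities at most $1$, and $\Theta\in\R^{k\times n}$ has rank $k$, then the density of $\Theta Z$ is at most $C^k\det(\Theta\Theta^\top)^{-1/2}$ almost everywhere.
\end{enumerate}
\end{proposition}

Part \ref{q:slicing} is the slicing theorem \cite{KL}, which builds on work of Guan \cite{Guan}, combined with Fradelizi's inequality $\sup f\leq e^mf(\E X)$ for the density $f$ of $X$ \cite{Fradelizi}.
The other four parts are \cite[Lemma~5.5]{LV}, \cite[Theorem~4.1]{KLS}, Ball's cube slicing theorem \cite{BallCube}, and \cite[Theorem~1.1]{RV}, respectively.

\subsection{Entropy, information}

The \emph{entropy} of a random vector $X$ in $\R^m$ with density $f$ is $h(X):=-\E\log f(X)$.
It is finite if $f$ is log-concave.
We write $h(X\mid Y)=h(X,Y)-h(Y)$ for conditional entropy and $I(X;Y)=h(X)-h(X\mid Y)$ for \emph{mutual information}.
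The latter is symmetric, and it is unchanged by invertible affine maps applied to $X$ and $Y$ separately.
If $Y$ takes values in the zero space, we set $h(Y)=I(X;Y)=0$.
For smooth positive $f$, the \emph{Fisher information} is $J(X):=\E\norm{\nabla\log f(X)}^2$.

We need the following standard facts, see \cite{Barron,CT,DCT}.
If $Z$ has density $q$, then the relative entropy
\[
\KL(X\,\|\,Z):=-h(X)-\E\log q(X)
\]
is nonnegative, and it does not increase when the same map is applied to $X$ and $Z$.
A Gaussian choice of $q$ gives
\begin{equation}\label{eq:gauss}
h(X)\leq\tfrac12\log\det(2\pi e\Cov X).
\end{equation}
By the Donsker--Varadhan inequality, an integrable random variable $\Psi(X,Y)$ satisfies
\begin{equation}\label{eq:DV}
\E\Psi(X,Y)\leq I(X;Y)\qquad\text{if }\ \E e^{\Psi(X,y)}\leq1\text{ for every fixed }y.
\end{equation}
Stam's inequality states that
\begin{equation}\label{eq:stam}
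h(X)\geq\frac m2\log\frac{2\pi em}{J(X)}.
\end{equation}
Finally, let $X$ have a log-concave density and let $G$ be an independent standard Gaussian vector.
De Bruijn's identity reads
\begin{equation}\label{eq:debruijn}
h(X+\eps G)-h(X)=\int_0^\eps t\,J(X+tG)\,dt.
\end{equation}
The density $e^{-\psi}$ of $X+\eps G$ is smooth and satisfies
\begin{equation}\label{eq:hessian}
0\leq\nabla^2\psi\leq\eps^{-2}\Id.
\end{equation}
Indeed, $\psi$ is convex, and differentiation gives $\nabla^2\psi(y)=\eps^{-2}\Id-\eps^{-4}\Cov(X\mid X+\eps G=y)$.

\section{Basic properties}\label{sec:basic}

This section provides the two reductions on which the paper rests.
The first turns upper bounds on the overlap into a question about triangular matrices.
The second turns lower bounds into a question about mutual information.

\subsection{Invariance and compactness}

The following observations show in particular that the maxima defining $\sigma_j(K)$ and $\chi(K)$ exist.

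\begin{lemma}\label{lem:compact}
Let $X$ be uniform on $K\in\CK^n$, and let $F$ range over the volume-preserving affine maps of $\R^n$.
Then $\omega(K,F)=\Prob(F(X)\in K)$, and $\omega(A(K),F)=\omega(K,A^{-1}FA)$ for every invertible affine map $A$.
Moreover, $\omega(K,\cdot)$ is continuous, and $\{F:\omega(K,F)\geq\eta\}$ is compact for every $\eta>0$.
\end{lemma}

\begin{proof}
The two identities are changes of variables.
Continuity follows from dominated convergence, since $\bd(K)$ is a null set.
The set $\{x\in K:Tx+b\in K\}$ lies in a slab of width $\diam(K)/\norm T$.
Hence $\omega(K,T,b)\geq\eta$ bounds $\norm T$, and then also $b\in K-T(K)$.
\end{proof}

\subsection{Flattening a convex body}

Given an orthogonal decomposition $\R^n=H_1\oplus\cdots\oplus H_r$, we write matrices in the corresponding block form and define
\[
A_t:=\sum_{p=1}^rt^{-p}P_{H_p}\qquad\text{for }t\geq1.
\]

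\begin{lemma}\label{lem:flatten}
Let $B\in\CK^n$, and let $\CG$ be a nonempty closed set of orthogonal matrices.
If $\limsup_{t\to\infty}\omega_{\CG}(A_t(B))$ is positive, then it equals $\omega(B,T,b)$ for some $b\in\R^n$ and some matrix $T$ such that
\begin{enumerate}[label={(\roman*)},leftmargin=*]
\item $T$ is block lower triangular, and its block diagonal part belongs to $\CG$, and
\item $T$ is a limit of matrices that are similar to elements of $\CG$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $t_i\to\infty$ and isometries $F^i$ with linear parts $O^i\in\CG$ such that $\omega(A_{t_i}(B),F^i)$ tends to the upper limit.
By Lemma~\ref{lem:compact}, we may assume that $A_{t_i}^{-1}F^iA_{t_i}$ converges to a map $x\mapsto Tx+b$, and the upper limit is then $\omega(B,T,b)$.
We may also assume that $O^i\to O\in\CG$.
The blocks satisfy
\[
T_{pq}=\lim_{i\to\infty}t_i^{\,p-q}O^i_{pq}.
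\]
Thus $T_{pq}=0$ for $p<q$, $T_{pp}=O_{pp}$, and $O_{pq}=0$ for $p>q$.
Being orthogonal and block triangular, $O$ is block diagonal.
\end{proof}

As a first application, we obtain the exponential upper bound in Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:exponential}
We have $\sigma(n,n-k)\leq e^{-ck}$ for all $k\in\{1,\ldots,n\}$.
\end{proposition}

\begin{proof}
Fix a triangle and a tetrahedron, each with pairwise distinct edge lengths.
Neither has a nontrivial isometric symmetry.
By Lemma~\ref{lem:compact}, there is $\vartheta<1$ such that both have overlap at most $\vartheta$ under every map $x\mapsto Ox+b$ with $O\neq\Id$ symmetric and orthogonal.

Write $n$ as a sum of twos and threes, and let $B=B_1\times\cdots\times B_r$ be the corresponding product of copies of these two bodies.
Apply Lemma~\ref{lem:flatten} to this decomposition and to $\CG=\CR_k$.
The diagonal blocks of $T$ are symmetric and orthogonal, and at least $k/3$ of them differ from $\Id$.
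Let $X=(X^1,\ldots,X^r)$ be uniform on $B$.
The $p$th block of $TX+b$ is $T_{pp}X^p$ plus a function of $X^1,\ldots,X^{p-1}$.
If $T_{pp}\neq\Id$, it thus belongs to $B_p$ with conditional probability at most $\vartheta$, given $X^1,\ldots,X^{p-1}$.
It follows that $\omega(B,T,b)\leq\vartheta^{k/3}$.
\end{proof}

\subsection{Relating overlap to mutual information}

For $k=n$, the next inequality is Stein's bound $\sigma_0(K)\geq2^{-n}$.

\begin{proposition}\label{prop:information}
Let $X$ be uniform on $K\in\CK^n$, and let $H\subset\R^n$ be a linear subspace of dimension $k\geq1$.
Then
\[
\sigma_{n-k}(K)\geq2^{-k}\exp\bigl(-I(P_HX;P_{H^\perp}X)\bigr).
\]
\end{proposition}

\begin{proof}
Put $Y:=P_HX$, $Z:=P_{H^\perp}X$, and $K_z:=\{y\in H:y+z\in K\}$.
Given $Z$, the vector $Y$ is uniform on $K_Z$, so $h(Y\mid Z)=\E\log\vol_k(K_Z)$.
Let $Y'$ be a conditionally independent copy of $Y$ given $Z$, and let $f$ be the common log-concave density of $Y$ and $Y'$.
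For $a\in H$, we have $\omega(K,\Phi_{a+H^\perp})=\Prob(2a-Y\in K_Z)$.
Averaging over $a$ with weight $f$ and substituting $y=2a-Y$, we get
\begin{align*}
\sigma_{n-k}(K)
&\geq2^{-k}\,\E\int_{K_Z}f\Bigl(\frac{Y+y}2\Bigr)\,dy
=2^{-k}\,\E\Bigl[\vol_k(K_Z)f\Bigl(\frac{Y+Y'}2\Bigr)\Bigr]\\
&\geq2^{-k}\,\E\Bigl[\vol_k(K_Z)\sqrt{f(Y)f(Y')}\Bigr]
\geq2^{-k}\exp\bigl(h(Y\mid Z)-h(Y)\bigr).
\end{align*}
The last step is Jensen's inequality.
\end{proof}

\section{General lower bounds on the overlap}\label{sec:lower}

We now prove the lower bounds in Theorems~\ref{thm:main} and~\ref{thm:hyperplane}.
Let $X$ be uniform on $K$, and choose orthonormal coordinates in which $\E X=0$ and $\Cov X$ is diagonal.
Proposition~\ref{prop:information} gives
\begin{equation}\label{eq:coordinates}
\sigma_{n-k}(K)\geq2^{-k}\exp\Bigl(-\min_{|S|=k}I(X_S;X_{S^c})\Bigr).
\end{equation}
The right-hand side does not change when the coordinates are rescaled.
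When estimating it, we may therefore assume that $X$ is isotropic.
Principal axes of ellipsoids play a similar role in \cite[Section~4]{CDGGJR}.

For $k=1$, it suffices to estimate the surface area as in Ball's reverse isoperimetric inequality \cite{BallReverse}.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:hyperplane}]
Let $X$ be isotropic and uniform on $K$.
Let $\nu$ be the outer unit normal on $\bd(K)$, and let $e^1,\ldots,e^n$ be the standard basis.
By Proposition~\ref{prop:quoted}\ref{q:inball}, we have $x^\top\nu(x)\geq1$.
Cauchy's projection formula and the divergence theorem yield
\[
\sum_{i=1}^n\vol_{n-1}(P_{(e^i)^\perp}K)
=\frac12\int_{\bd(K)}\norm\nu_1
\leq\frac{\sqrt n}2\int_{\bd(K)}x^\top\nu
=\frac{n^{3/2}}2\vol(K).
\]
Let $i$ belong to the smallest summand, and put $S:=\{i\}$.
Entropy is at most the logarithm of the volume of the support, so $h(X_{S^c})-h(X)\leq\log(\sqrt n/2)$.
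With \eqref{eq:gauss}, we obtain
\[
I(X_S;X_{S^c})=h(X_S)+h(X_{S^c})-h(X)\leq\log\frac{\sqrt{2\pi en}}2,
\]
and \eqref{eq:coordinates} gives the claim.
\end{proof}

For larger $k$, we replace the surface area by the Fisher information after smoothing at scale $k/n$.
This requires two auxiliary estimates.
The first is a form of the slicing theorem.
We set $C_0:=\pi e^2L^2$.

\begin{lemma}\label{lem:smallball}
Let $Y$ be a log-concave random vector in $\R^n$ with $\Cov Y\geq\Id$.
For all $y\in\R^n$ and all symmetric matrices $P$ with $0\leq P\leq\Id$, we have
\[
\E\exp\bigl(\trace(P)-C_0(Y-y)^\top P(Y-y)\bigr)\leq1.
\]
\end{lemma}

\begin{proof}
The left-hand side is convex in $P$, and $P$ is a convex combination of orthogonal projections.
So let $P$ be an orthogonal projection, of rank $m\geq1$ without loss of generality.
By Proposition~\ref{prop:quoted}\ref{q:slicing}, the density of $PY$ on the range of $P$ is at most $L^m$.
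The expectation is therefore at most $e^mL^m(\pi/C_0)^{m/2}=1$.
\end{proof}

\begin{lemma}\label{lem:smoothing}
Let $X$ be an isotropic log-concave random vector in $\R^n$, let $G$ be an independent standard Gaussian vector, and let $\eps\in(0,\frac12]$.
Then $J(X+\eps G)\leq C_1n/\eps$, where $C_1:=2C_0+5$.
\end{lemma}

\begin{proof}
Let $e^{-\psi}$ be the density of $Y:=X+\eps G$.
By \eqref{eq:hessian} and the exponential decay of $e^{-\psi}$, all differentiations under the expectation below are justified.
For the same reason, every smooth Lipschitz vector field $g$ satisfies
\begin{equation}\label{eq:parts}
\E\bigl[\nabla\psi(Y)^\top g(Y)\bigr]=\E\operatorname{div}g(Y).
\end{equation}
Let $Y'$ be an independent copy of $Y$, and put
\[
Y^s:=(1-s)Y+sY'\qquad\text{and}\qquad\varphi(s):=\E\psi(Y^s)\qquad\text{for }s\in[0,1].
\]
The function $\varphi$ is convex and symmetric about $\frac12$, so $\varphi'\leq0$ on $[0,\frac12]$.
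By \eqref{eq:parts}, we have $\varphi'(0)=\E[\nabla\psi(Y)^\top(Y'-Y)]=-n$.
The mean value theorem thus provides $s\in(0,\eps)$ with $\varphi''(s)\leq n/\eps$, and we fix this $s$.

As in \cite{CZ}, the nonnegativity of relative entropy gives $h(Y^s)\leq\varphi(s)\leq\varphi(0)=h(Y)$.
Hence
\[
I(Y';Y^s)=h(Y^s)-h((1-s)Y)\leq-n\log(1-s)\leq2n\eps.
\]
Put $P(y):=\eps^2\nabla^2\psi(y)$.
By \eqref{eq:hessian} and Lemma~\ref{lem:smallball}, we may apply \eqref{eq:DV} to the pair $(Y',Y^s)$ and the function
\[
\Psi(y',y):=\trace(P(y))-C_0(y'-y)^\top P(y)(y'-y).
\]
Since $Y'-Y^s=(1-s)(Y'-Y)$, the result is
\begin{equation}\label{eq:laplace}
\eps^2\,\E\Delta\psi(Y^s)\leq C_0\eps^2(1-s)^2\varphi''(s)+2n\eps\leq(C_0+2)n\eps.
\end{equation}

It remains to compare $W:=\nabla\psi(Y)$ with $W':=\nabla\psi(Y^s)$.
Applying \eqref{eq:parts} for fixed $Y'$ and then \eqref{eq:laplace}, we get
\[
\E[W^\top W']=(1-s)\,\E\Delta\psi(Y^s)\leq(C_0+2)\frac n\eps.
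\]
Next, $W'-W=N(Y^s-Y)$, where $N$ is the average of $\nabla^2\psi$ over the segment from $Y$ to $Y^s$.
Since $\eps^2N^2\leq N$ by \eqref{eq:hessian}, we have
\[
\eps^2\,\E\norm{W'-W}^2\leq\E\bigl[(W'-W)^\top(Y^s-Y)\bigr]=s\bigl(\varphi'(s)-\varphi'(0)\bigr)\leq n\eps.
\]
The lemma follows from $\norm W^2\leq\norm{W'-W}^2+2W^\top W'$.
\end{proof}

We can now find the required decomposition.

\begin{proposition}\label{prop:split}
Let $X$ be an isotropic log-concave random vector in $\R^n$, and let $k\in\{1,\ldots,n\}$.
Then there is a set $S\subset\{1,\ldots,n\}$ with $|S|=k$ and
\[
I(X_S;X_{S^c})\leq\frac k2\log\frac{Cn}k.
\]
\end{proposition}

\begin{proof}
Put $\eps:=k/(2n)$, and let $e^{-\psi}$ be the density of $Y:=X+\eps G$.
By \eqref{eq:debruijn} and Lemma~\ref{lem:smoothing},
\[
h(Y)-h(X)\leq C_1n\eps=\frac{C_1k}2.
\]
Let $S$ consist of $k$ indices $i$ for which $\E(\partial_i\psi(Y))^2$ is smallest.
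Then
\[
\sum_{i\in S}\E(\partial_i\psi(Y))^2\leq\frac knJ(Y)\leq2C_1n.
\]
The left-hand side is the expected Fisher information of the conditional law of $Y_S$ given $Y_{S^c}$.
Applying \eqref{eq:stam} to these laws and using Jensen's inequality, we find
\[
h(Y_S\mid Y_{S^c})\geq\frac k2\log\frac{\pi ek}{C_1n}.
\]
Adding an independent vector does not decrease entropy, so
\[
h(X_{S^c})\leq h(Y_{S^c})=h(Y)-h(Y_S\mid Y_{S^c}).
\]
Together with \eqref{eq:gauss}, these estimates give
\begin{align*}
I(X_S;X_{S^c})&=h(X_S)+h(X_{S^c})-h(X)\\
&\leq\frac k2\log(2\pi e)+\frac{C_1k}2-\frac k2\log\frac{\pi ek}{C_1n}
=\frac k2\log\frac{2C_1e^{C_1}n}k.\qedhere
\end{align*}
\end{proof}

The lower bound in Theorem~\ref{thm:main} follows by inserting Proposition~\ref{prop:split} into \eqref{eq:coordinates}.

\section{Parallelotopes}\label{sec:parallelotopes}

Here we prove the remaining upper bounds in Theorems~\ref{thm:main} and~\ref{thm:hyperplane}.
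We first describe the examples and treat hyperplanes by a direct computation.
For general $k$, we show in Proposition~\ref{prop:displacement} that a convex subset of the cube is small if its points can be moved far along an affine vector field, in both directions, without leaving the cube.
We then apply this to triangular matrices in Proposition~\ref{prop:triangular}.

Let $V\in\R^{n\times n}$ be the orthogonal matrix of the discrete cosine transform of type IV,
\[
V_{ij}:=\sqrt{\frac2n}\cos\Bigl(\frac\pi n\Bigl(i-\frac12\Bigr)\Bigl(j-\frac12\Bigr)\Bigr),
\]
and let $v^1,\ldots,v^n$ be its columns.
In this section, we only use orthogonality and the bound
\begin{equation}\label{eq:flat}
|V_{ij}|\leq\sqrt{2/n}.
\end{equation}
From now on,
\[
A_t:=\sum_{j=1}^nt^{-j}v^j(v^j)^\top,
\]
and our examples are the parallelotopes $A_t(Q)$ for large $t$.
We call a matrix $T$ \emph{admissible of index $k$} if $V^\top TV$ is lower triangular, with $k$ diagonal entries equal to $-1$ and the others equal to $1$.
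For $\CG=\CR_k$, the matrix $T$ in Lemma~\ref{lem:flatten} is admissible of index $k$ and satisfies $T^2=\Id$.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:hyperplane}]
By Lemma~\ref{lem:flatten}, it suffices to show $\omega(Q,T,b)\leq4/\sqrt n$ for every admissible involution $T$ of index $1$.
The function $b\mapsto\omega(Q,T,b)$ is even and log-concave, so we may take $b=0$.

Write $T=\Id-2u\theta^\top$ with $\norm\theta=1$ and $\theta^\top u=1$.
For some $j$, we have $(v^j)^\top Tv^j=-1$, i.e., $(u^\top v^j)(\theta^\top v^j)=1$.
By \eqref{eq:flat}, this implies $\norm u_1\geq\sqrt{n/2}$.

The substitution $x=z+su$ with $z\in\theta^\perp$ and $s\in\R$ preserves volume, and $Tx=z-su$.
Thus $x$ and $Tx$ both lie in $Q$ if and only if $|z_i|\leq w_i:=1-|su_i|$ for all $i$.
This requires $|s|\leq1/\norm u_\infty$.
For $|s|<1/\norm u_\infty$, Proposition~\ref{prop:quoted}\ref{q:cube} bounds the $(n-1)$-dimensional volume of the set of such $z$ by
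\[
\frac{2^n\prod_iw_i}{(2\sum_i\theta_i^2w_i^2)^{1/2}}
\leq\frac{2^n\prod_iw_i}{\sqrt2\min_iw_i}
\leq\frac{2^n}{\sqrt2}\exp\bigl(-|s|(\norm u_1-\norm u_\infty)\bigr).
\]
Integration over $s$ gives
\[
\omega(Q,T,0)\leq\frac{\sqrt2}{\max\{\norm u_\infty,\norm u_1-\norm u_\infty\}}\leq\frac{2\sqrt2}{\norm u_1}\leq\frac4{\sqrt n}.\qedhere
\]
\end{proof}

The argument for general $k$ does not use the relation $T^2=\Id$, which will matter in Section~\ref{sec:halved}.
It begins with a statement about a single coordinate.

\begin{lemma}\label{lem:coordinate}
Let $(\xi,\delta)$ be a log-concave, possibly degenerate, random vector in $\R^2$ such that $\xi$ has a density and $|\xi|+|\delta|\leq1$.
Then there is a probability density $q:[-1,1]\to(0,1]$ with
\[
\E\log(2q(\xi))\geq c_0(\E\delta^2)^{1/2},\qquad\text{where }c_0:=\frac1{1600}.
\]
\end{lemma}

\begin{proof}
Put $r:=(\E\delta^2)^{1/2}\leq1$ and $\eta:=r/200$.
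If $r=0$, take $q=\frac12$, so let $r>0$.
We first show that
\begin{equation}\label{eq:strip}
\Prob(|\delta|\leq\eta)\leq\frac1{10}.
\end{equation}
If $\Var\delta\geq r^2/100$, this follows from Proposition~\ref{prop:quoted}\ref{q:line}.
Otherwise, $|\E\delta|>0.99r$, and Chebyshev's inequality gives $\Prob(|\delta|\leq\eta)\leq\Prob(|\delta-\E\delta|\geq r/2)\leq\frac1{25}$.

We claim that $\Prob(\xi\in A)\leq\eta/8$ for $A=[-1,-1+\eta]$ or for $A=[1-\eta,1]$.
Assume the contrary.
For these two intervals, $\xi\in A$ forces $|\delta|\leq\eta$, so both rectangles $A\times[-\eta,\eta]$ have probability more than $\eta/8$.
By log-concavity, the same holds for every interval $A\subset[-1,1]$ of length $\eta$.
There are at least $1/\eta$ such intervals with disjoint interiors.
Hence $\Prob(|\delta|\leq\eta)\geq\frac18$, contradicting \eqref{eq:strip}.

With $A$ as in the claim, define
\[
q:=\frac{e^{-\mathbf 1_A}}{2\kappa},\qquad\text{where}\quad\kappa:=1-\frac{(1-e^{-1})\eta}2\in\Bigl[\frac12,e^{-\eta/4}\Bigr].
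\]
This is a probability density on $[-1,1]$ with values in $(0,1]$, and
\[
\E\log(2q(\xi))=-\Prob(\xi\in A)-\log\kappa\geq\frac\eta8=c_0r.\qedhere
\]
\end{proof}

In the next proposition, these gains add up over the coordinates.
They also combine with a further gain if some $k$-dimensional marginal is concentrated.

\begin{proposition}\label{prop:displacement}
Let $Y$ be uniform on $M\in\CK^n$, and let $D$ be an affine function of $Y$ such that $Y+D\in Q$ and $Y-D\in Q$.
Put $\rho:=\sum_{i=1}^n(\E D_i^2)^{1/2}$.
Then every $\Theta\in\R^{k\times n}$ with $\det(\Theta\Theta^\top)\geq1$ satisfies
\[
\frac{\vol(M)}{\vol(Q)}\leq C^ke^{-c_0\rho}\det(\Cov(\Theta Y))^{1/2}.
\]
\end{proposition}

\begin{proof}
Each pair $(Y_i,D_i)$ satisfies the assumptions of Lemma~\ref{lem:coordinate}.
Let $q_i$ be the resulting densities, and let $Z$ have independent coordinates with these densities.
Then
\[
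\KL(Y\,\|\,Z)=\log\frac{\vol(Q)}{\vol(M)}-\sum_{i=1}^n\E\log(2q_i(Y_i))\leq\log\frac{\vol(Q)}{\vol(M)}-c_0\rho.
\]
On the other hand, the density of $\Theta Z$ is at most $C^k$ by Proposition~\ref{prop:quoted}\ref{q:RV}.
Therefore,
\[
\KL(Y\,\|\,Z)\geq\KL(\Theta Y\,\|\,\Theta Z)\geq-h(\Theta Y)-k\log C.
\]
It remains to bound $h(\Theta Y)$ by \eqref{eq:gauss}.
\end{proof}

\begin{proposition}\label{prop:triangular}
There is an absolute constant $C_2\geq1$ such that every admissible matrix $T$ of index $k\geq1$ and every $b\in\R^n$ satisfy
\[
\omega(Q,T,b)\leq\left(\frac{C_2k}n\right)^{k/2}.
\]
\end{proposition}

\begin{proof}
We may assume that the overlap is positive.
Let $X$ be uniform on the convex body $\{x\in Q:Tx+b\in Q\}$, and put
\[
X':=TX+b,\qquad Y:=\frac{3X+X'}4,\qquad D:=\frac{X-X'}4.
\]
Then $Y+D=X$ and $Y-D=\frac12(X+X')$ lie in $Q$.
The matrix $\frac14(3\Id+T)$ has determinant $2^{-k}$.
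Hence $Y$ is uniform on a convex body $M$ with
\begin{equation}\label{eq:M}
\frac{\vol(M)}{\vol(Q)}=2^{-k}\omega(Q,T,b),
\end{equation}
and $D-NY$ is constant for $N:=(\Id-T)(3\Id+T)^{-1}$.

Let $S$ be the set of the $k$ positions at which the diagonal of $V^\top TV$ is negative.
The matrix $V^\top NV$ is lower triangular, and its diagonal entries at these positions equal $1$.
Let $V_S\in\R^{n\times k}$ have the columns $v^j$, $j\in S$, and put $\Theta:=V_S^\top N$.
Then $\det(\Theta V_S)=1$, and $V_SV_S^\top\leq\Id$ implies $\det(\Theta\Theta^\top)\geq1$.

We now estimate the positive definite matrix $\Gamma:=\Cov(\Theta Y)=\Cov(V_S^\top D)$ in terms of the number $\rho$ from Proposition~\ref{prop:displacement}.
The random vector $W:=\Gamma^{-1/2}V_S^\top(D-\E D)$ is isotropic in $\R^k$.
By \eqref{eq:flat}, the rows $a^1,\ldots,a^n\in\R^k$ of $V_S$ have norm at most $\sqrt{2k/n}$.
The Cauchy--Schwarz inequality thus gives
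\[
\trace(\Gamma^{1/2})=\E\bigl[W^\top V_S^\top D\bigr]=\sum_{i=1}^n\E\bigl[D_i\,W^\top a^i\bigr]\leq\rho\sqrt{\frac{2k}n}.
\]
By the arithmetic-geometric mean inequality, $\det(\Gamma)^{1/2}\leq\rho^k(2/(kn))^{k/2}$.
Finally, Proposition~\ref{prop:displacement}, \eqref{eq:M}, and the inequality $\rho^ke^{-c_0\rho}\leq(k/c_0)^k$ yield
\[
\omega(Q,T,b)\leq(2C)^k\Bigl(\frac k{c_0}\Bigr)^k\Bigl(\frac2{kn}\Bigr)^{k/2}=\Bigl(\frac{8C^2}{c_0^2}\cdot\frac kn\Bigr)^{k/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:flatten} and Proposition~\ref{prop:triangular}, every sufficiently large $t$ satisfies
\[
\sigma_{n-k}(A_t(Q))\leq\omega_{\CR_k}(A_t(Q))\leq\left(\frac{2C_2k}n\right)^{k/2}\qquad\text{for all }k\in\{1,\ldots,n\}.
\]
The other upper bound is Proposition~\ref{prop:exponential}, and the lower bound was proved in Section~\ref{sec:lower}.
\end{proof}

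\section{Halved parallelotopes}\label{sec:halved}

We turn to Theorem~\ref{thm:chirality}, for which we have to bound the overlap by $C/\sqrt n$ for every index $k\geq1$.
Proposition~\ref{prop:triangular} does this when $k/n$ is small.
Since $Q=-Q$, it also does so when $k<n$ and $k/n$ is close to $1$.
The intermediate indices are treated in Proposition~\ref{prop:middle}.
For $k=n$, the cube is of no use, because $-\Id$ is one of its symmetries.
We remove this symmetry in Proposition~\ref{prop:half} by cutting the cube in half.

The first step uses the specific form of $V$.
It shows that changing many, but not too many, signs in the cosine basis is far from being a symmetry of the cube.

\begin{lemma}\label{lem:cosine}
Let $\gamma\in(0,\frac12)$, and let $\tau\in\{-1,1\}^n$ have $k$ negative entries, where $\gamma n\leq k\leq(1-\gamma)n$.
Then the orthogonal matrix $O:=V\operatorname{diag}(\tau)V^\top$ satisfies
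\[
\sum_{i,l=1}^nO_{il}^4\leq\beta^2n+\gamma^{-2},\qquad\text{where }\beta:=\max\Bigl\{1-\gamma,\frac{31}{32}\Bigr\}.
\]
\end{lemma}

\begin{proof}
For $p\in\{1,\ldots,2n-1\}$, define $w^p\in\R^n$ by $w^p_j:=\cos(\frac{\pi p}n(j-\frac12))$.
The vectors $w^1,\ldots,w^{n-1}$ are pairwise orthogonal with squared norm $n/2$, while $w^n=0$ and $w^{2n-p}=-w^p$.
Consequently,
\[
\norm{w^p-w^{p'}}^2\geq\frac n2\quad\text{for }p\neq p',\qquad\text{and}\qquad\sum_{p=1}^{2n-1}(\tau^\top w^p)^2\leq n^2,
\]
the latter by Bessel's inequality.
We also have $nV_{ij}^2=1+w_j^{2i-1}$.
For $i\neq l$, the bound \eqref{eq:flat} therefore gives
\[
|O_{il}|\leq\sum_j|V_{ij}V_{lj}|=1-\frac12\sum_j(|V_{ij}|-|V_{lj}|)^2\leq1-\frac n{16}\sum_j(V_{ij}^2-V_{lj}^2)^2\leq\frac{31}{32}.
\]
On the diagonal, $O_{ii}=\frac{n-2k}n+\frac1n\tau^\top w^{2i-1}$.
The first term has absolute value at most $1-2\gamma$, and the second exceeds $\gamma$ in absolute value for at most $\gamma^{-2}$ indices $i$.
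Every other row of $O$ is a unit vector with entries in $[-\beta,\beta]$, so it contributes at most $\beta^2$ to the sum.
Each exceptional row contributes at most $1$.
\end{proof}

\begin{proposition}\label{prop:middle}
For every $\gamma\in(0,\frac12)$, there is $n_0$ with the following property.
If $n\geq n_0$ and $T$ is admissible of index $k\in[\gamma n,(1-\gamma)n]$, then $\omega(Q,T,b)\leq1/\sqrt n$ for all $b\in\R^n$.
\end{proposition}

\begin{proof}
By scaling, we may replace $Q$ with $Q':=\sqrt3\,Q$.
Let $Z$ be uniform on $Q'$, so that $Z$ is isotropic.
Suppose that $\omega(Q',T,b)>1/\sqrt n$.
Let $X$ be uniform on $\{x\in Q':Tx+b\in Q'\}$, and put $X':=TX+b$.
Let $\tau$ be the diagonal of $V^\top TV$, and define $O$ as in Lemma~\ref{lem:cosine}.
All error terms below are uniform in $T$ and $b$ as $n\to\infty$.

The laws of $X$ and $X'$ have densities at most $\sqrt n$ with respect to the law of $Z$.
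For every polynomial $g$, the Cauchy--Schwarz inequality and the Poincaré inequality on the cube thus give
\begin{equation}\label{eq:transfer}
|\E g(X)-\E g(Z)|\leq n^{1/4}(\Var g(Z))^{1/2}\leq Cn^{1/4}\bigl(\E\norm{\nabla g(Z)}^2\bigr)^{1/2},
\end{equation}
and the same holds for $X'$.

\emph{Step 1: $X'$ is close to $OX$.}
Applying \eqref{eq:transfer} to linear and quadratic forms, we see that $\norm{\E X}$ and the Frobenius norm of $\E[XX^\top]-\Id$ are at most $Cn^{1/4}$.
By the triangle inequality for the trace norm, the eigenvalues $\lambda_i$ of $\Cov X$ satisfy
\[
\sum_{i=1}^n|\lambda_i-1|\leq Cn^{3/4}.
\]
By Proposition~\ref{prop:quoted}\ref{q:cube}, the density of $a^\top X$ is at most $\sqrt n$ for every unit vector $a$, so $\lambda_i\geq c/n$.
Since $\log\lambda\geq-C\log(n)|\lambda-1|$ for $\lambda\geq c/n$, we conclude that
\[
\det(\Cov X)^{1/n}\geq1-o(1).
\]
The matrix $V^\top(O+T)V$ is triangular with diagonal entries $\pm2$.
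Hence
\[
\E\norm{OX+X'}^2\geq n\det(\Cov((O+T)X))^{1/n}=4n\det(\Cov X)^{1/n}\geq4n-o(n).
\]
By \eqref{eq:transfer}, both $\E\norm X^2$ and $\E\norm{X'}^2$ equal $n+o(n)$.
The parallelogram identity now shows that $\E\norm{OX-X'}^2=o(n)$.

\emph{Step 2: Fourth moments.}
For $p\in\{4,6\}$, let $g_p(x):=\sum_ix_i^p$.
By Hoeffding's inequality, the moments of $a^\top Z$ up to order $10$ are bounded by an absolute constant for all unit vectors $a$.
Thus $\E g_p(OZ)$ and $\E\norm{\nabla g_p(OZ)}^2$ are at most $Cn$, and likewise with $\Id$ in place of $O$.
By \eqref{eq:transfer},
\[
\E g_p(OX)=\E g_p(OZ)+o(n)\qquad\text{and}\qquad\E g_p(X')=\E g_p(Z)+o(n).
\]
The inequality $|x^4-y^4|\leq4|x-y|(x^6+y^6)^{1/2}$ and Step 1 give
\[
|\E g_4(OX)-\E g_4(X')|\leq4\bigl(\E\norm{OX-X'}^2\bigr)^{1/2}\bigl(\E g_6(OX)+\E g_6(X')\bigr)^{1/2}=o(n).
\]
Therefore, $\E g_4(OZ)-\E g_4(Z)=o(n)$.
However, independence and $\E Z_1^4=\frac95$ imply
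\[
\E g_4(OZ)-\E g_4(Z)=\frac65\Bigl(n-\sum_{i,l=1}^nO_{il}^4\Bigr).
\]
For large $n$, this contradicts Lemma~\ref{lem:cosine}.
\end{proof}

For the remaining index, put $\theta:=n^{-1/2}(1,\ldots,1)^\top$ and
\[
Q^+:=\{x\in Q:\theta^\top x\geq0\}.
\]

\begin{proposition}\label{prop:half}
If $T$ is admissible of index $n$, then $\omega(Q^+,T,b)\leq C/\sqrt n$ for all $b\in\R^n$.
\end{proposition}

\begin{proof}
Assume that the overlap is positive.
Let $X$ be uniform on the convex body $\{x\in Q^+:Tx+b\in Q^+\}$, and put
\[
X':=TX+b,\qquad Y:=\frac{X-X'}2,\qquad D:=\frac{X+X'}2.
\]
Then $Y+D=X$ and $Y-D=-X'$ lie in $Q$.
The matrix $\frac12(\Id-T)$ has determinant $1$.
Hence $D$ is an affine function of $Y$, and $Y$ is uniform on a convex body of volume $\frac12\omega(Q^+,T,b)\vol(Q)$.
Since $\theta^\top X\geq0$ and $\theta^\top X'\geq0$, we have $|\theta^\top Y|\leq\theta^\top D$.
With $\rho$ as in Proposition~\ref{prop:displacement}, this gives
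\[
(\Var\theta^\top Y)^{1/2}\leq\bigl(\E(\theta^\top D)^2\bigr)^{1/2}\leq\frac\rho{\sqrt n}.
\]
That proposition, applied with $\Theta=\theta^\top$, yields $\omega(Q^+,T,b)\leq C\rho e^{-c_0\rho}/\sqrt n$, and $\rho e^{-c_0\rho}\leq1/c_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chirality}]
Reflections across hyperplanes reverse orientation, so the upper bound on $\chi(K)$ follows from Theorem~\ref{thm:hyperplane}.

For the remaining assertions, put $\gamma:=1/(eC_2)$.
By enlarging $C$, we may assume that $n\geq n_0$, with $n_0$ from Proposition~\ref{prop:middle}.
We claim that
\begin{equation}\label{eq:all-indices}
\omega(Q^+,T,b)\leq\frac C{\sqrt n}
\end{equation}
for every admissible $T$ of index $k\geq1$ and every $b\in\R^n$.
For $k=n$, this is Proposition~\ref{prop:half}.
For $k<n$, we use $\omega(Q^+,T,b)\leq2\omega(Q,T,b)$ and distinguish three cases.
\begin{enumerate}[label={(\roman*)},leftmargin=*]
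\item If $k\leq\gamma n$, then Proposition~\ref{prop:triangular} gives $\omega(Q,T,b)\leq\sqrt{C_2/n}$, because $x\mapsto x\log(C_2x/n)$ decreases on $(0,\gamma n]$.
\item If $\gamma n\leq k\leq(1-\gamma)n$, then Proposition~\ref{prop:middle} applies.
\item If $(1-\gamma)n\leq k<n$, then $-T$ is admissible of index $n-k\in[1,\gamma n]$.
Since $\omega(Q,T,b)=\omega(Q,-T,-b)$, we are back in the first case.
\end{enumerate}

Now let $\CG$ be the closed set of orthogonal matrices with eigenvalue $-1$.
It contains $\CR_1,\ldots,\CR_n$ and all orthogonal matrices of determinant $-1$.
For this set, the matrix $T$ in Lemma~\ref{lem:flatten} is admissible of some index $k\geq1$.
By \eqref{eq:all-indices}, the polytope $K:=A_t(Q^+)$ satisfies $\omega_{\CG}(K)\leq2C/\sqrt n$ for all sufficiently large $t$.
It has at most $2n+1$ facets.
\end{proof}

\section{Open problems}\label{sec:open}

Our results determine orders of magnitude, and three questions about exact values remain.

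First, Theorem~\ref{thm:hyperplane} places $\sqrt n\,\sigma(n,n-1)$ between $0.24$ and $4$.
We do not know whether this sequence converges, or whether flattened simplices are asymptotically extremal.

Second, for fixed $\lambda\in(0,1]$, Theorem~\ref{thm:main} shows that $-\frac1n\log\sigma(n,n-\lceil\lambda n\rceil)$ is comparable to $\lambda\log(2/\lambda)$ for large $n$.
One would like to know whether it has a limit, and which.
For $\lambda=1$, this is the asymptotic form of the classical question whether simplices minimize $\sigma_0$, see \cite{FR,Grunbaum}.

Last, we have $\sigma(n,n-1)\leq1-\sup_K\chi(K)$ by definition, and Theorems~\ref{thm:hyperplane} and~\ref{thm:chirality} show that the two sides agree up to an absolute factor.
In the plane they are equal by a result of Gilat and Gordon \cite{GilatGordon}.
It would be interesting to decide whether their ratio tends to $1$ as $n\to\infty$.

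\end{document}
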